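# Which Chern-Simons gaugings in three dimensions are of Yang-Mills type?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three-dimensional gauged supergravities of Yang-Mills type are known to be equivalent on-shell to Chern-Simons gaugings with non-semisimple gauge group. We prove a sharp converse. A Chern-Simons gauging is equivalent to a two-derivative theory with $\nu$ Yang-Mills vectors if and only if its gauge algebra has an abelian ideal of dimension $\nu$. The condition is necessary with respect to all field redefinitions of finite derivative order. This follows from a uniqueness theorem: the field equations determine the target space, the embedding tensor and the potential up to an isometry and a constant rescaling, even if the redefinitions may involve finitely many nonlocal potentials. Applications include maximal supergravity and the third way theory.

## 1 Introduction

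In three dimensions the vector fields of a gauged supergravity may carry either a Yang-Mills (YM) or a Chern-Simons (CS) kinetic term. Nicolai and Samtleben [1] showed that a YM gauging with semisimple group ${\rm G}_0$ can be rewritten as a CS gauging of ${\rm G}_0\ltimes{\rm T}$, where ${\rm T}$ consists of translations in the adjoint representation. Massive vectors correspond to further nilpotent generators. De Wit, Herger and Samtleben [2] extended the passage from YM to CS to arbitrary YM groups and matter couplings; see [3] for a review. The CS gauge algebra obtained in this way is always a semidirect sum. Abelian versions go back to [4, 5].

Much less is known in the opposite direction. It is argued in [1] that the semisimple CS gaugings, such as those of [6], have no YM form, because only flat directions of the potential can be dualized. That argument rules out one elimination procedure, and there are others. In ${\rm G}\times{\rm G}$ theories one can integrate out vector fields and obtain a YM term with higher-derivative corrections [7], or the "third way" equations [8, 9]; see [10] for a generalization to Manin pairs. To our knowledge it has not been decided whether a derivative-dependent redefinition could bring such a theory to YM form. Nor is there a criterion for a general non-semisimple gauging.

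In this paper we settle both questions. We call two theories *equivalent* if their local gauge-invariant observables can be expressed in terms of each other on-shell, with finitely many derivatives. We call them *dual* if this becomes true after adjoining to each finitely many potentials that solve integrable first-order equations. The dual scalar of a Maxwell field is such a potential. Precise definitions are given in section 3, and the class of YM type theories is specified in section 2.

**Theorem 1.** *Consider a CS gauging with potential $W$, embedding tensor $\Theta$ and gauge algebra $\mathfrak g_0$ acting faithfully on the scalars.*

*(a) It is equivalent to a YM type theory with $\nu$ YM vectors if and only if $\mathfrak g_0$ has an abelian ideal $\mathfrak a$ of dimension $\nu$. The YM algebras that occur are the quotients $\mathfrak g_0/\mathfrak a^\perp$, with $\perp$ taken in the CS metric $\Theta^{-1}$.*

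*(b) It is dual to such a theory if and only if there is a $\nu$-dimensional abelian algebra $\mathfrak a$ of local Killing vectors that preserves $W$ and $\Theta$ and satisfies $[\mathfrak g_0,\mathfrak a]\subset\mathfrak a$.*

Thus a gauging has an equivalent YM form with $\nu\geq1$ exactly when it is not semisimple. The ideal need not be isotropic, and it need not have a complementary subalgebra. The necessity of the conditions rests on our second result.

**Theorem 2.** *Two CS theories are dual if and only if there are a local isometry $f$ of their target spaces and a constant $c\neq0$ such that*
$$f_*\Theta=c\,\Theta',\qquad W=c^2\,W'\circ f. \tag{1.1}$$
*They are equivalent if and only if $f$ can also be chosen to identify their algebras of gauged Killing vectors.*

The results are classical and local in spacetime and field space, and gravity is dynamical throughout. As in [1], we work with the bosonic Lagrangian and make no use of supersymmetry. An equivalence of supergravities restricts to their bosonic sectors, so the necessary conditions hold for any number $N$ of supersymmetries. We do not write out the fermionic terms of the YM forms. The restriction to finitely many derivatives matters, since formal infinite series can even map topologically massive YM theory to pure CS theory [11].

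The elimination in section 2 is a coordinate-free extension of that in [1, 2]. Its algebraic side is related to quadratic extensions of Lie algebras [12] and to extended actions in Courant reduction [13]. The use of covariant jets and null symbols is adapted from the classification of infinitesimal symmetries of the Einstein and YM equations by Anderson and Torre [14, 15]. Potentials are treated as coverings in the sense of [16]; see [17] for triviality results on zero-curvature representations in more than two dimensions.

Section 2 constructs the YM forms. Section 3 describes the on-shell observables and defines equivalence and duality. Section 4 completes the proofs of both theorems, and section 5 gives examples.

## 2 Abelian ideals and Yang-Mills vectors

We use signature $(-++)$. A *CS theory* consists of the following data:

- a connected Riemannian manifold $(\mathcal M,G)$ of dimension $d\geq1$;
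- a finite-dimensional Lie algebra $\mathfrak d$ with a non-degenerate invariant symmetric form $\kappa$;
- an action of $\mathfrak d$ by Killing vectors $X_\xi$, with $[X_\xi,X_\eta]=-X_{[\xi,\eta]}$;
- an invariant potential $W$.

With a $\mathfrak d$-valued connection $B$ and $D\phi=d\phi+X_B$, the Lagrangian is
$$\mathcal L=\tfrac12R*1-\tfrac12G_{ij}D\phi^i\wedge*D\phi^j-W*1+\mathcal L_{\rm CS}(B),\qquad \mathcal L_{\rm CS}(B)=\tfrac12\kappa(B,dB)+\tfrac16\kappa(B,[B,B]). \tag{2.1}$$

Let $\mathfrak k$ be the algebra of the Killing vectors $X_\xi$, and $\rho:\mathfrak d\to\mathfrak k$ the projection. The embedding tensor is the symmetric invariant map $\Theta=\rho\,\kappa^{-1}\rho^*:\mathfrak k^*\to\mathfrak k$. Its image $\mathfrak g_0$ is an ideal of $\mathfrak k$. The *CS gaugings* of [1] are the case of injective $\rho$, where $\mathfrak d=\mathfrak k=\mathfrak g_0$ and $\kappa=\Theta^{-1}$. We allow general $\rho$ because it occurs in the CS form of some YM theories, for instance Maxwell theory.

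For $v\in T\mathcal M$ define $J(v)\in\mathfrak k^*$ by $J(v)(\xi)=G(X_\xi,v)$. The vector equation sets the curvature of $B$ equal to $\kappa^{-1}\rho^*J(*D\phi)$. In terms of the curvature $F$ of $\rho(B)$, the field equations give
$$F=\Theta\,J(*D\phi),\qquad D^aD_a\phi={\rm grad}\,W,\qquad R_{ab}=G(D_a\phi,D_b\phi)+2W\eta_{ab}. \tag{2.2}$$

A *YM type theory* has a connection $A$ for an arbitrary finite-dimensional Lie algebra $\mathfrak q$, which acts on a manifold $\mathcal N$ of scalars $\chi$. An ideal $\mathfrak m\subset\mathfrak q$ labels the vectors without a YM term. The quotient $\mathfrak y=\mathfrak q/\mathfrak m$ is the YM algebra, with field strengths $F^m$, $m=1,\dots,\nu$. The Lagrangian is
$$\tilde{\mathcal L}=\tfrac12R*1-\tfrac12h(D\chi,*D\chi)-\tfrac12M_{mn}F^m\wedge*F^n-W*1+\mathcal L_{\rm top}, \tag{2.3}$$
with an invariant potential and invariant positive definite tensors $h(\chi)$ and $M_{mn}(\chi)$.

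The metric-independent three-form $\mathcal L_{\rm top}$ is specified, as usual, by its formal exterior derivative, which determines its variation:
$$d\mathcal L_{\rm top}=\tfrac12K(F_A,F_A)-\Omega_m(D\chi)\wedge F^m . \tag{2.4}$$
Here $F_A$ is the curvature of $A$, and $K(\chi)$ is an equivariant symmetric form on $\mathfrak q$. Further, $\Omega$ is an equivariant two-form on $\mathcal N$ with values in $\mathfrak y^*\subset\mathfrak q^*$, and $\Omega(D\chi)=\frac12\Omega_{ij}D\chi^i\wedge D\chi^j$. Since $DD\chi=X_{F_A}$, the four-form (2.4) is closed when
$$d\Omega=0,\qquad dK(x,y)=\iota_x\Omega(y)+\iota_y\Omega(x),\qquad x,y\in\mathfrak q, \tag{2.5}$$
where $\iota_x$ denotes contraction with $X_x$. We impose these conditions. They make $K$ constant on $\mathfrak m$. As in [1], we require this CS metric on $\mathfrak m$ to be non-degenerate.

The class (2.3) includes CS terms, moment couplings $F^m\wedge D\chi$, and the massive vectors of [1]. It also includes generalized CS terms that are gauge invariant only in combination with axionic couplings, as in [18].

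**From CS to YM.** Suppose that $\mathfrak d$ has an isotropic ideal $\mathfrak t$ whose Killing vectors are pointwise independent. It is abelian, because $\kappa([\mathfrak t,\mathfrak t],\mathfrak d)=\kappa(\mathfrak t,[\mathfrak t,\mathfrak d])=0$. Put
$$\mathfrak q=\mathfrak d/\mathfrak t,\qquad \mathfrak m=\mathfrak t^\perp/\mathfrak t,\qquad \mathfrak y=\mathfrak d/\mathfrak t^\perp\cong\mathfrak t^*,$$
and let $\mathcal N$ be the local quotient of $\mathcal M$ by $\mathfrak t$. Let $\theta$ be the $\mathfrak t$-valued one-form with $\theta(X_t)=t$ that vanishes on vectors orthogonal to the $\mathfrak t$-orbits. Then
$$G=h+M^{mn}\theta_m\theta_n,\qquad \Omega=d\theta \tag{2.6}$$
define tensors on $\mathcal N$. Each $x\in\mathfrak q$ has a unique lift $s(x)\in\mathfrak d$, depending on $\phi$, with $\theta(X_{s(x)})=0$ at $\phi$. The form $K(x,y)=\kappa(sx,sy)$ is $\mathfrak t$-invariant and so descends to $\mathcal N$. On $\mathfrak m$ it is the non-degenerate form induced by $\kappa$.

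Let $A$ be the class of $B$ in $\mathfrak q$, and define
$$b=\theta(D\phi),\qquad \hat B=B-b=s(A)-\theta(d\phi).$$
Then $b$ is a covariant one-form, $\hat B$ is a connection, and $(B,\phi)\mapsto(A,b,\phi)$ is an invertible change of variables. Because $\mathfrak t$ is an isotropic ideal, the CS term has no terms quadratic or cubic in $b$. Up to an exact form, the $b$-dependent part of (2.1) is therefore
$$-\tfrac12M^{mn}b_m\wedge*b_n+b_m\wedge F^m .$$
Eliminating $b_m=-M_{mn}*F^n$ produces the YM term of (2.3), and $\mathcal L_{\rm top}=\mathcal L_{\rm CS}(\hat B)$ remains.

Differentiating $\theta(d\phi+X_{\hat B})=0$ shows that the curvature of $\hat B$ is $s(F_A)-\Omega(D\chi)$. Since $d\mathcal L_{\rm CS}$ is half the $\kappa$-square of the curvature, we obtain (2.4). Finally, the coordinates along the $\mathfrak t$-orbits are Stueckelberg fields and can be set to zero. The result is a YM type theory with $\nu=\dim\mathfrak t$ YM vectors and $d-\nu$ scalars.

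**From YM to CS.** Every theory (2.3) arises locally in this way. Set $\mathfrak t=\mathfrak y^*$, on which $x\in\mathfrak q$ acts by $(x\cdot t)(y)=-t([x,y])$. On $\mathcal M=\mathcal N\times\mathfrak t$ choose a one-form $\theta$ with $d\theta=\Omega$ that restricts to the differential of the fibre coordinate, and define $G$ by (2.6).

Let $\mathfrak d$ consist of the pairs $\xi=(x,X)$, where $X$ is a vector field on $\mathcal M$ that projects to $X_x$ and satisfies $L_X\theta=x\cdot\theta$. These vector fields preserve $G$ and $W$, and they close under the bracket $([x,y],-[X,Y])$. In terms of $\mu_\xi=\theta(X)$, the defining condition is
$$d\mu_\xi=x\cdot\theta-\iota_x\Omega. \tag{2.7}$$
The right-hand side is closed because $\Omega$ is closed and equivariant. Hence $\mathfrak d$ is an extension of $\mathfrak q$ by the constants $\mathfrak t$. For $\xi=(x,X)$ and $\eta=(y,Y)$ define
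$$\kappa(\xi,\eta)=K(x,y)+\mu_\xi(y)+\mu_\eta(x). \tag{2.8}$$
By (2.5) and (2.7), this function on $\mathcal M$ is constant.

For $\zeta=(z,Z)$ we have $Z\mu_\xi=z\cdot\mu_\xi-\mu_{[\zeta,\xi]}$. Together with the equivariance of $K$, this gives
$$0=Z\,\kappa(\xi,\eta)=-\kappa([\zeta,\xi],\eta)-\kappa(\xi,[\zeta,\eta]),$$
so $\kappa$ is invariant. The ideal $\mathfrak t$ is isotropic and pairs perfectly with $\mathfrak y$, and $\kappa$ induces $K$ on $\mathfrak t^\perp/\mathfrak t=\mathfrak m$. Hence $\kappa$ is non-degenerate. The elimination above returns the data $h,M,\Omega,K$ from which we started.

**Arbitrary abelian ideals.** We now remove the assumptions of isotropy and pointwise independence. Let $\mathfrak k$ be any algebra of Killing vectors preserving $W$ and a symmetric tensor $\Theta:\mathfrak k^*\to\mathfrak k$, and let $\mathfrak a\subset\mathfrak k$ be any abelian ideal.

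First, $\mathfrak a$ is pointwise independent on a dense open set. Near a point where the rank of its orbits is locally constant, choose $X_1,\dots,X_r\in\mathfrak a$ forming a frame of the orbits. Any $X\in\mathfrak a$ can be written as $f^iX_i$, and commutativity gives $X_jf^i=0$. Contracting the Killing equation for $X$ with $X_j$ gives $G(X_i,X_j)\,df^i=0$, so the $f^i$ are constant. A Killing vector that vanishes on an open set vanishes everywhere. Hence $r=\dim\mathfrak a$.

Second, invariance of $\Theta$ means that
$$\zeta([x,\Theta\zeta'])+\zeta'([x,\Theta\zeta])=0,\qquad x\in\mathfrak k,\quad \zeta,\zeta'\in\mathfrak k^*. \tag{2.9}$$
Consequently $[\zeta,\zeta']=(\Theta\zeta)\cdot\zeta'$ is a Lie bracket on $\mathfrak k^*$, and $\Theta$ is a homomorphism. Let $\zeta$ act on $\mathfrak a$ through $\Theta\zeta$. On the semidirect sum $\mathfrak k^*\ltimes\mathfrak a$ define
$$\rho(\zeta,t)=\Theta\zeta+t,\qquad \big\langle(\zeta,t),(\zeta',t')\big\rangle=\zeta(\Theta\zeta')+\zeta(t')+\zeta'(t). \tag{2.10}$$
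The map $\rho$ is a homomorphism. The form is invariant under $\mathfrak k^*$, which acts through $\mathfrak k$, and under $\mathfrak a$ by (2.9).

We have $\langle(\zeta,0),\xi\rangle=\zeta(\rho\xi)$, so the null space of the form is an ideal contained in $\ker\rho$. Let $(\mathfrak d,\kappa)$ be the quotient by this null space. The same identity shows that $\kappa^{-1}\rho^*\zeta=(\zeta,0)$, so the embedding tensor is $\Theta$. The gauged Killing vectors form $\mathfrak g_0+\mathfrak a$. The image $\mathfrak t$ of $\mathfrak a$ in $\mathfrak d$ is an isotropic ideal, which $\rho$ maps isomorphically onto $\mathfrak a$. The elimination therefore applies, with $\nu=\dim\mathfrak a$.

We will also need the YM algebra of a general pair $(\mathfrak d,\mathfrak t)$, with $\mathfrak a=\rho(\mathfrak t)$. The equivariant map $\kappa^{-1}\rho^*$ induces a surjective homomorphism $\mathfrak k^*\to\mathfrak d/\mathfrak t^\perp$ whose kernel is the annihilator of $\mathfrak a$. If $\mathfrak k=\mathfrak g_0$, then $\Theta$ identifies $\mathfrak k^*$ with $\mathfrak g_0$, and
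$$\mathfrak y\cong\mathfrak g_0/\mathfrak a^\perp. \tag{2.11}$$

## 3 On-shell observables

Let $H_k$ be the space of symmetric traceless Lorentz tensors of rank $k$. Put $u_0=\phi$, and for $k\geq1$ let $u_k\in T_\phi\mathcal M\otimes H_k$ be the symmetric traceless part of $D_{a_1}\cdots D_{a_k}\phi$. Let $\mathcal J$ be the space of sequences $(u_0,u_1,\dots)$.

A function on $\mathcal J$ has *order* $\leq k$ if it depends only on $u_0,\dots,u_k$; order $\leq-1$ means constant. Smooth functions are locally of finite order. We use coordinates on $\mathcal M$ and shrink open sets to connected product neighbourhoods without comment.

**Lemma 1.** *The space $\mathcal J$ parametrizes the formal power series solutions of (2.1) at a point with a given frame, modulo the gauge transformations and diffeomorphisms that act trivially on the point, the frame and the gauge fibre. The covariant derivatives act on $\mathcal J$ as vector fields, with*
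$$D_au_k=\iota_au_{k+1}+(\text{order}\leq k), \tag{3.1}$$
*where $\iota_a$ fixes one Lorentz index to be $a$.*

*Proof.* Start from $g=\eta$, $B=0$, $\phi=u_0+u_{1a}x^a$. Suppose the equations have been solved through degree $k-3$ in $x$, with $k\geq2$. The Noether identities express the covariant exterior derivative of the vector equation and the divergence of the Einstein equation in terms of the undifferentiated equations. The errors of degree $k-2$ in these two equations are therefore a closed two-form and a conserved symmetric tensor.

The de Rham complex is exact on polynomials. So is the standard complex with maps
$$\xi_a\mapsto\partial_{(a}\xi_{b)},\qquad h_{ab}\mapsto\varepsilon_a{}^{cd}\varepsilon_b{}^{ef}\partial_c\partial_eh_{df},\qquad t_{ab}\mapsto\partial^at_{ab},$$
whose middle map is proportional to the linearized Einstein operator. The errors can thus be cancelled by a term of degree $k-1$ in $B$ and a term of degree $k$ in $g$, uniquely up to gauge transformations. The scalar equation then fixes the degree $k$ term of $\phi$ up to a harmonic polynomial. This is exactly the freedom to prescribe $u_k$.

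For (3.1), note that by (2.2) the field strength and the Riemann tensor have order $\leq1$. Commuting two derivatives in $D^{k+1}\phi$ therefore produces terms with at most $k$ derivatives on $\phi$. The same holds for traces, by the scalar equation. Induction on $k$ gives the claim. ∎

The remaining gauge freedom acts on $\mathcal J$ through $\mathfrak h=\mathfrak{so}(1,2)\oplus\mathfrak k$. Its generators $Z_\xi$ do not raise the order. We normalize them as on a principal bundle:
$$[Z_\xi,Z_\eta]=Z_{[\xi,\eta]},\qquad [D_a,D_b]=-Z_{\mathcal R_{ab}},\qquad Z_\xi\phi=-X_\xi\quad(\xi\in\mathfrak k). \tag{3.2}$$
Here $\mathcal R_{ab}\in\mathfrak h$ consists of the Riemann curvature and $F_{ab}$. The commutator $[Z_\xi,D_a]$ is the Lorentz rotation of $D_a$.

Call a point *regular* if the $D_a$ and $Z_\xi$ are linearly independent there. Regular points form an open set, which is also dense. Indeed, a Killing vector is determined by its 1-jet, so the stabilizer of $\phi$ in $\mathfrak h$ acts faithfully on each $T_\phi\mathcal M\otimes H_k$ with $k\geq1$. Any finite sequence can therefore be extended to a sequence $(u_0,\dots,u_m)$ with trivial stabilizer algebra.

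A relation $n^aD_a+Z_\xi=0$ then determines $\xi$ linearly in terms of $n$. Its $u_{m+1}$ component reads $n^a\iota_au_{m+2}=n^aC_a$, with $C_a$ of order $\leq m+1$. This forces $n=0$ if $u_{m+2}$ is a large multiple of $v\otimes\sum_{i=1}^3p_i^{\,m+2}$, with $v\neq0$ and three independent null covectors $p_i$.

Near a regular point, let $\mathcal O$ be the local space of $\mathfrak h$-orbits. It can be realized in $\mathcal J$ as a slice defined at finite order. Functions on $\mathcal O$ are the local gauge-invariant scalar observables. The $D_a$ span an involutive distribution $\mathcal C$ of rank three on $\mathcal O$, whose integral manifolds are the solutions. Auxiliary and Stueckelberg fields do not affect $(\mathcal O,\mathcal C)$. By section 2, a YM type theory therefore has the same pair $(\mathcal O,\mathcal C)$ as its CS form.

**Definition.** Two theories are *equivalent* if there is a diffeomorphism between open subsets of $\mathcal O$ and $\mathcal O'$ that maps $\mathcal C$ to $\mathcal C'$. A *covering* is a product of an open subset of $\mathcal O$ with a finite-dimensional manifold $\mathcal W$, equipped with an involutive distribution of rank three that projects isomorphically onto $\mathcal C$. Two theories are *dual* if they have equivalent coverings.

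The coordinates on $\mathcal W$ are the potentials of section 1. The definition allows arbitrary mixing of the metric, vectors and scalars. It does not require the actions to be mapped to each other, nor the map to be regular at any vacuum.

For a null covector $p$ and $v\in\mathbb R^d$, let $\partial_k(v,p)$ be the derivative with respect to $u_k$ in the direction $v\otimes p^k$. We use three facts.

**(S1)** The tensors $p^k$ span $H_k$. A function of order $\leq k$ thus has order $\leq k-1$ exactly when all $\partial_k(v,p)$ annihilate it.

**(S2)** If $f$ has order $\leq k$, then by (3.1) $D_af$ has order $\leq k+1$, is affine in $u_{k+1}$, and satisfies $\partial_{k+1}(v,p)D_af=p_a\,\partial_k(v,p)f$.

**(S3)** In a suitable basis the null cone is parametrized, up to sign, by $p=(s^2,st,t^2)$. Homogeneous polynomials of degree $k$ on the cone are then binary forms of degree $2k$. They have no zero divisors. Moreover, $p_aP_b=p_bP_a$ implies $P_a=p_a\lambda$ for a polynomial $\lambda$, because $t^2P_1=s^2P_3$ forces $s^2$ to divide $P_1$.

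## 4 Uniqueness of the Chern-Simons form

The proof lowers the derivative order of a given transformation step by step. Gauge transformations lower the order of the vector fields, and the Einstein equation lowers the order of the scalars.

Consider a connection $\alpha$ along the distribution spanned by the $D_a$ and $Z_\xi$, with components $\alpha_a=\alpha(D_a)$ and $\beta_\xi=\alpha(Z_\xi)$. It takes values either in a finite-dimensional Lie algebra or in the vector fields on a manifold $\mathcal W$. In the second case, a gauge transformation is a jet-dependent change of coordinates on $\mathcal W$.

We assume that the curvature $\mathcal F$ vanishes upon contraction with any $Z_\xi$. In particular,
$$0=Z_\xi\alpha_a-D_a\beta_\xi-\alpha([Z_\xi,D_a])+[\beta_\xi,\alpha_a]. \tag{4.1}$$
The remaining components are
$$\mathcal F_{ab}=D_a\alpha_b-D_b\alpha_a+[\alpha_a,\alpha_b]+\beta(\mathcal R_{ab}). \tag{4.2}$$

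**Lemma 2.** *Let $\alpha_a$ and $\mathcal F_{ab}$ have order $\leq r$, with $r\geq1$. Then $\alpha_a$ is affine in $u_r$. If $\mathcal F_{ab}$ is also affine in $u_r$, a gauge transformation of order $\leq r-1$ lowers the order of $\alpha_a$ to $\leq r-1$. For $r=1$ the result has $\alpha_a=0$, and $\beta$ is a constant homomorphism that vanishes on $\mathfrak{so}(1,2)$.*

*Proof.* If $\beta$ has order $\leq l$ with $l\geq r$, applying $\partial_{l+1}$ to (4.1) gives $\partial_l\beta=0$. Hence $\beta$ has order $\leq r-1$.

Applying $\partial_{r+1}$ to (4.2) gives $p_a\partial_r\alpha_b=p_b\partial_r\alpha_a$. By (S3),
$$\partial_r(v,p)\,\alpha_a=p_a\,\lambda(v\otimes p^{r-1}),$$
with $\lambda$ linear on $\mathbb R^d\otimes H_{r-1}$. Symmetry of second derivatives gives
$$p_a\,\partial_r(w,q)\lambda(v\otimes p^{r-1})=q_a\,\partial_r(v,p)\lambda(w\otimes q^{r-1}).$$
Both sides vanish when $p$ and $q$ are independent, and hence always by continuity. So $\lambda$ has order $\leq r-1$. Writing $z^I$ for the components of $u_{r-1}$, we have
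$$\alpha_a=\lambda_I\,D_az^I+(\text{order}\leq r-1), \tag{4.3}$$
which is affine in $u_r$.

Let $\Upsilon_{IJ}=\partial_I\lambda_J-\partial_J\lambda_I+[\lambda_I,\lambda_J]$. Insert (4.3) into (4.2) and use (3.2) for $[D_a,D_b]z^I$. The part of $\mathcal F_{ab}$ quadratic in $u_r$ is
$$\Upsilon(\iota_au_r,\iota_bu_r)+\delta_{r,1}\,\beta\big(R^{(2)}_{ab}\big), \tag{4.4}$$
where $R^{(2)}_{ab}\in\mathfrak{so}(1,2)$ is the part of the Riemann curvature quadratic in $u_1$. Suppose that (4.4) vanishes.

For $r=1$, first take $u_1=v\otimes p$. The $\Upsilon$ term drops out. The tensor $R^{(2)}$ is nonzero, since its Ricci contraction is $|v|^2p_ap_b$. As $p$ varies, its values span a nonzero Lorentz-invariant subspace of $\mathfrak{so}(1,2)$, hence all of it. So $\beta$ vanishes on $\mathfrak{so}(1,2)$.

For any $r$, now take $u_r=v\otimes p^r+w\otimes q^r$. This gives
$$(p_aq_b-p_bq_a)\,\Upsilon(v\otimes p^{r-1},w\otimes q^{r-1})=0,$$
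so $\Upsilon=0$. Thus $\lambda_Idz^I$ is a flat connection in the variables $z^I$, with the lower $u_k$ as parameters. By the Frobenius theorem it can be removed by a gauge transformation of order $\leq r-1$. Equation (4.3) then shows that $\alpha_a$ has order $\leq r-1$.

For $r=1$ this transformation depends only on $\phi$, so $\beta$ still vanishes on $\mathfrak{so}(1,2)$. The first step of the proof, now with $\alpha_a$ of order $\leq0$, shows that $\beta$ is constant. For Lorentz generators, (4.1) reduces to $\alpha([Z_\xi,D_a])=0$, so $\alpha_a=0$. Finally, $\mathcal F(Z_\xi,Z_\eta)=0$ says that $\beta$ is a homomorphism. ∎

**Proposition.** *Let $\Phi$ be a smooth map from an open set of regular points of $\mathcal J$ to the space $\mathcal O'$ of a second CS theory. Suppose that $\Phi$ is constant along the $Z_\xi$, that it maps the $D_a$ to a basis of $\mathcal C'$, and that $\ker d\Phi$ is finite-dimensional. Then there are a local isometric immersion $f:\mathcal M\to\mathcal M'$, an injective homomorphism $\beta:\mathfrak k\to\mathfrak k'$ with $df(X_\xi)=X'_{\beta\xi}$, and a constant $c\neq0$ with $W=c^2W'\circ f$. If $d=d'$, then also $\beta\Theta\beta^*=c\,\Theta'$.*

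*Proof.* Realize $\mathcal O'$ as a slice in $\mathcal J'$. The forms dual to $D'_a$ and $Z'_\xi$ are the dreibein $e'$, the spin connection $\omega'$ and the $\mathfrak k'$-connection $A'$. Pull them and the $u'_k$ back by $\Phi$. On every formal solution of the first theory they give a solution of the primed equations (2.2). We have $e'^a=\Lambda^a{}_be^b$ with $\Lambda$ invertible.

*Step 1: the metrics are conformal.* Near a given point, $\Lambda$, $\omega'$, $A'$, $u'_0$ and $u'_1$ all have order $\leq n_0$ for some $n_0$. Since $\ker d\Phi$ is finite-dimensional, the orders of the germs of the $u'_k$ at this point are unbounded. Take the smallest $k$ for which $u'_k$ has order $n>n_0$.

The primed version of (3.1) gives
$$\iota_au'_{k+1}=(\Lambda^{-1})^b{}_a\,D_bu'_k+(\text{order}\leq n),$$
and a similar equation for $u'_{k+2}$ with $n$ replaced by $n+1$. With $p'_a=p_b(\Lambda^{-1})^b{}_a$, (S2) yields
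$$\iota_a\iota_b\,\partial_{n+2}(v,p)\,u'_{k+2}=p'_ap'_b\;\partial_n(v,p)\,u'_k .$$
The left-hand side is traceless in $a,b$.

Restrict to the nonempty open set where $\partial_nu'_k$ is not the zero polynomial in $(v,p)$. By (S3), $p'$ is null for every null $p$. Hence $\Lambda$ is conformal. After a Lorentz transformation of determinant one,
$$e'^a=\epsilon\,e^\sigma e^a,\qquad \epsilon=\pm1 .$$
The function $\sigma$ is invariant under the $Z_\xi$, because both metrics are.

Put $A'_a=A'(D_a)$ and $P_a=D_a\phi'+X'_{A'_a}$. Contract both Einstein equations with a null vector $\ell$ and use the Weyl transformation of the Ricci tensor. This gives
$$|P_\ell|^2=|D_\ell\phi|^2-D_\ell D_\ell\sigma+(D_\ell\sigma)^2 . \tag{4.5}$$
The primed vector equation becomes
$$F'=\epsilon\,e^\sigma\,\Theta'J'(*P). \tag{4.6}$$

*Step 2: the order can be lowered.* For $r\geq1$, let $(I_r)$ be the statement that, in some gauge, $\phi'$ has order $\leq r-1$ and $A'_a$ has order $\leq r$. It holds for large $r$. Assume $(I_r)$, so that $P_a$ has order $\leq r$.

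If $\sigma$ has order $\leq l$ with $l\geq r-1$, applying $\partial_{l+2}(v,p)$ to (4.5) gives $(p\cdot\ell)^2\,\partial_l(v,p)\sigma=0$. Hence $\sigma$ has order $\leq r-2$.

By (4.6), $F'$ has order $\leq r$. The first part of Lemma 2 shows that $A'_a$ is affine in $u_r$. Then $P_a$ is affine in $u_r$, and by (4.6) so is $F'$. The second part of Lemma 2 now provides a gauge in which both $A'_a$ and $\phi'$ have order $\leq r-1$.

If $r\geq2$, the right-hand side of (4.5) is affine in $u_r$. The quadratic part of the left-hand side must therefore vanish. At $u_r=v\otimes p^r$ it equals
$$(p\cdot\ell)^2\;\big|\partial_{r-1}(v,p)\,\phi'\big|^2 .$$
Since $G'$ is positive definite, $\phi'$ has order $\leq r-2$. This is $(I_{r-1})$.

*Step 3: the point transformation.* We thus reach $(I_1)$. At this stage Step 2 and Lemma 2 give $\phi'=f(\phi)$, constant $\sigma$, $A'_a=0$, and $A'(Z_\xi)=\beta\xi$ for a constant homomorphism $\beta:\mathfrak k\to\mathfrak k'$. Put $c=\epsilon e^\sigma$.

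The one-form $D\phi'$ vanishes on the $Z_\xi$, which means $df(X_\xi)=X'_{\beta\xi}$. Also $P_a=df(D_a\phi)$, so (4.5) says that $f^*G'=G$. In particular $df$ is injective, and hence so is $\beta$. The full Einstein equations then give $W=c^2W'\circ f$.

Finally, $F'=\beta F$ and $J(v)=\beta^*J'(df\,v)$. Equation (4.6) becomes
$$(\beta\Theta\beta^*-c\,\Theta')\,J'(df\,v)=0\qquad\text{for all }v .$$
If $d=d'$, the elements $J'(df\,v)$ span $\mathfrak k'^*$, since no nonzero Killing vector vanishes on an open set. The last claim follows. ∎

**Proof of Theorem 2.** If (1.1) holds, the substitution $e'=c\,e$, $\phi'=f(\phi)$ identifies the equations (2.2). It therefore identifies $\mathcal J$ with $\mathcal J'$, and the $D_a$ with the $D'_a$ up to a constant factor. If also $f_*\mathfrak k=\mathfrak k'$, the theories are equivalent. In any case, the local orbit space of $\mathfrak{so}(1,2)\oplus\mathfrak g_0$ is a covering of both $\mathcal O$ and $\mathcal O'$, so they are dual.

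Conversely, suppose the theories are equivalent. The Proposition applies in both directions. It gives $d=d'$ and $\dim\mathfrak k=\dim\mathfrak k'$, and hence (1.1) with $f_*\mathfrak k=\mathfrak k'$.

Now suppose they are only dual. Pulled back to $\mathcal J$, the covering of $\mathcal O$ is a flat connection $\alpha$ with values in the vector fields on $\mathcal W$. Repeated use of Lemma 2 gives coordinates on $\mathcal W$ in which $\alpha_a=0$ and $\beta$ is constant and vanishes on $\mathfrak{so}(1,2)$. Equation (4.2) then reads $\beta(F_{ab})=0$. By (2.2) the values of $F_{ab}$ span $\mathfrak g_0$, so $\beta$ vanishes on $\mathfrak g_0$.

It follows that the section on which these coordinates are constant is tangent to the lifts of the $D_a$ and of $\mathfrak{so}(1,2)\oplus\mathfrak g_0$. Compose this section with the equivalence of the coverings and the projection to $\mathcal O'$. The resulting map satisfies the hypotheses of the Proposition, with $\mathfrak k$ replaced by $\mathfrak g_0$. The kernel of its differential is finite-dimensional because $\mathfrak h$ and $\mathcal W'$ are. Hence $d\leq d'$. By symmetry $d=d'$, and (1.1) follows. ∎

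**Proof of Theorem 1.** Given $\mathfrak a$ as in (a) or (b), put $\mathfrak k=\mathfrak g_0+\mathfrak a$. The construction (2.10) yields a YM type theory with $\nu=\dim\mathfrak a$, whose CS form has the original $G$, $W$ and $\Theta$ and gauges $\mathfrak k$. By Theorem 2 it is dual to the given gauging, and equivalent to it when $\mathfrak a\subset\mathfrak g_0$.

Conversely, by section 2 any YM type theory has a CS form in which $\mathfrak a'=\rho(\mathfrak t)$ is an abelian ideal of $\mathfrak k'$ of dimension $\nu$. If this theory is dual to the given gauging, the isometry of Theorem 2 carries $\mathfrak a'$ to an algebra $\mathfrak a$ as in (b). If it is equivalent, the isometry identifies $\mathfrak k'$ with $\mathfrak g_0$, so $\mathfrak a$ is an ideal of $\mathfrak g_0$. The YM algebra is then given by (2.11). ∎

## 5 Examples

The search for YM forms has become a question about the gauge algebra and its embedding. We list some consequences.

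– **Semisimple gaugings.** A semisimple $\mathfrak g_0$ has no nonzero abelian ideal, so there is no equivalent theory with YM vectors. In case (b), $\mathfrak a$ normalizes $\mathfrak g_0$, so $[\mathfrak g_0,\mathfrak a]\subset\mathfrak g_0\cap\mathfrak a=0$. A dual theory can then have only abelian YM vectors, dual to ungauged symmetries that commute with $\mathfrak g_0$.

  For $N=16$, the semisimple gaugings of [6, 19] are real forms of $E_8$, $E_7\times A_1$, $E_6\times A_2$, $F_4\times G_2$ and $D_4\times D_4$. None has a singlet in the $\mathbf{248}$. These theories, including ${\rm SO}(8)\times{\rm SO}(8)$ and ${\rm SO}(8,\mathbb C)$, are therefore not dual to any theory (2.3) with even one YM vector. This proves the assertion of [1] for these models, for all dualities in the sense of section 3.

– **The third way theory.** Coupled to gravity, the theory of [8] is a CS gauging of ${\rm G}\times{\rm G}$ on the target space ${\rm G}$ [9]. For compact semisimple ${\rm G}$, no nonzero vector field commutes with both left and right translations. Its deformation of the YM equations therefore cannot be removed by any duality.

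– **Semisimple YM algebras.** Let $\mathfrak r$ be the solvable radical of $\mathfrak g_0$. The quotient $\mathfrak g_0/\mathfrak a^\perp$ is semisimple exactly when $\mathfrak a\subset\mathfrak r^\perp$. Every abelian ideal lies in $\mathfrak r$, and every ideal contained in $\mathfrak r\cap\mathfrak r^\perp$ is isotropic, hence abelian. Each gauging thus has a unique largest semisimple YM algebra among its equivalent forms,
$$\mathfrak y_{\max}=\mathfrak g_0/(\mathfrak r+\mathfrak r^\perp).$$
The others are the sums of some of its simple factors. For the gauge algebras of [1], this recovers ${\rm Lie}\,{\rm G}_0$.

– **Maximal supergravity.** By Theorem 2, two $N=16$ gaugings are dual only if their embedding tensors are related by an automorphism of $\mathfrak e_{8(8)}$ and a rescaling. For ${\rm SO}(8)\ltimes{\rm T}_{28}$, the only nonzero abelian ideal is ${\rm T}_{28}$, so every equivalent YM form has exactly 28 YM vectors. The type IIA and type IIB embeddings of this group have three and one ${\rm SO}(8)$ singlets in the $\mathbf{248}$, respectively [19]. They are therefore not related by any duality. Since abelian subalgebras of $\mathfrak e_8$ have dimension at most 36 [20], no theory (2.3) dual to a maximal gauging has more than 36 YM vectors.

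– **A nilpotent gauging.** Let $\mathfrak g_0$ have generators $Y_m$ and $T^m$, $m=1,2,3$. The only nonzero brackets and inner products are $[Y_m,Y_n]=\varepsilon_{mnk}T^k$ and $\kappa(Y_m,T^n)=\delta_m^n$. An abelian subalgebra projects to at most a line in the span of the $Y_m$, and the span of $T^1,T^2,T^3,Y_3$ is an abelian ideal. On any target space, the possible numbers of YM vectors in an equivalent theory are therefore exactly $0,\dots,4$.

  Take $\mathcal M$ to be the group manifold, with the left-invariant metric for which this basis is orthonormal, and $W=0$. The centre has no complementary subalgebra. Eliminating it gives, in unitary gauge, the matter Lagrangian
$$-\tfrac12\,dA^m\wedge*dA^m-\tfrac12\,A^m\wedge*A^m+A^1\wedge A^2\wedge A^3 .$$
Eliminating the isotropic ideal spanned by $T^1,T^2,Y_3$ instead gives massive YM theory for the Heisenberg algebra, with $F^3=dA^3+A^1\wedge A^2$ and no $A^1\wedge A^2\wedge A^3$ term. The YM algebra is thus not an invariant of the theory, whereas by Theorem 2 the CS gauge algebra $\mathfrak g_0$ is.
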